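# A short proof of Krushkal's formula for the Green function of Teichmüller space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the pluricomplex Green function of every Teichmüller space, of finite or infinite dimension, is $\log\tanh$ of the Teichmüller distance. The main step uses the Reich–Strebel length–area inequality, one integration by parts and a Taylor expansion. The equality of the Kobayashi and Teichmüller distances is not assumed, and follows from the proof.

## 1. The theorem and earlier proofs

Let $\Gamma$ be a Fuchsian group, $T(\Gamma)$ its Teichmüller space, and $d$ the Teichmüller distance. Recall that a function is plurisubharmonic if it is upper semicontinuous and is subharmonic, or identically $-\infty$, along every holomorphic disc. The Green function is $g(x,y)=\sup v(x)$, where $v$ runs over the negative plurisubharmonic functions on $T(\Gamma)$ satisfying $v(x)\le\log\|x-y\|+O(1)$ near $y$. We call such functions *competitors at $y$*.

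**Theorem** (Krushkal [K1]). *For every $\Gamma$ and all $x,y\in T(\Gamma)$,*
$$g(x,y)=\log\tanh d(x,y)=\log\frac{e^{2d(x,y)}-1}{e^{2d(x,y)}+1}.$$
*Moreover, $d$ is the Kobayashi distance.*

The last assertion is due to Royden [R] and Gardiner [G1]. It is well known that the difficulty lies in proving that $\log\tanh d(\cdot,y)$ is plurisubharmonic (see [Kl], [M2]). I know of the following earlier approaches.

* Krushkal [K1] sketches a proof of the general case. It uses Poletsky's disc formula for the Green function, Slodkowski's extension theorem for holomorphic motions, Royden's theorem, and Gardiner's finite-dimensional approximation. In [K2] he treats the universal Teichmüller space by means of the Grunsky inequalities.
* Miyachi [M2] gives a detailed proof for finite-dimensional spaces. He computes the Levi form at generic points, using periods on branched double covers. He then constructs a real-analytic stratification of Teichmüller space and removes the non-generic strata, using the $C^1$ regularity of $d$ and a removable singularity theorem.
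* The results of Liu–Su [LS] and Miyachi [M1] on extremal length are related. They lead, in finite dimensions, to the weaker statement that $d(\cdot,y)$ is plurisubharmonic.

**What is new** is the proof of plurisubharmonicity in §3. It does not use the theorems of Poletsky, Slodkowski or Royden. It needs no periods, coverings, strata or differentiability of $d$, and it treats all quadratic differentials alike, whatever their zeros. The passage to infinite dimensions in §4 follows Gardiner's exhaustion method [G1], and we prove everything we need from it.

The idea is as follows. If a Beltrami differential $\mu$ and a holomorphic quadratic differential $\psi$ satisfy $\mu\psi\ge0$, then the extremal dilatation of the class of $\mu$ is at least the geometric mean of $|\mu|$ with weight $|\psi|$. The logarithm of a geometric mean with fixed weight is harmonic along holomorphic families of nonvanishing $\mu$. Near a given point of a holomorphic disc, we choose a lift $\mu_t$ and differentials $\psi_t$ so that $\mu_t\psi_t$ is nearly positive. The resulting change of weight contributes, up to a small error, a square with the favourable sign.

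## 2. Classical background

We may assume that $\Gamma$ is torsion free, as is done in [K1]. Indeed, by [BG], $T(\Gamma)$ is biholomorphically isometric to the Teichmüller space of the quotient surface with its branch points removed.

Let $U$ and $U^*$ be the upper and lower half-planes. Put $X=U/\Gamma$ and $T(X)=T(\Gamma)$. Let $M(X)$ be the open unit ball in the space of bounded Beltrami differentials on $X$, and $Q(X)$ the space of integrable holomorphic quadratic differentials. Let $\Phi:M(X)\to T(X)$ be the projection, write $0=\Phi(0)$, and set
$$k(x)=\inf\{\|\mu\|_\infty:\Phi(\mu)=x\}=\tanh d(x,0).$$

For $\mu\in M(X)$, let $f^\mu$ be a quasiconformal map of $X$ with Beltrami coefficient $\mu$. Let $w^\mu$ be the quasiconformal homeomorphism of the sphere that fixes $0,1,\infty$ and whose coefficient is the lift of $\mu$ on $U$ and zero on $U^*$. Then $\Phi(\mu)=\Phi(\nu)$ if and only if $w^\mu=w^\nu$ on $U^*$.

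A surface has *finite type* if it is a compact Riemann surface minus a finite set. In that case, $\Phi(\mu)=\Phi(\nu)$ if and only if $\nu$ is the coefficient of $f^\mu\circ h$ for some quasiconformal homeomorphism $h:X\to X$ homotopic to the identity.

We use the basic compactness and removability properties of quasiconformal maps [LV], and three textbook facts [G2], [GL], [N].

**(A) The complex structure.** The map $\Phi$ is a holomorphic split submersion: near each point it is a linear projection in suitable holomorphic charts. The distance $d$ induces the manifold topology. Any point of $T(X)$ can be sent to the origin of some $T(X')$ by a biholomorphic isometry.

**(B) Teichmüller's theorem.** If $X$ has finite type and $x\ne0$, then $x=\Phi(k(x)|\varphi|/\varphi)$ for some $\varphi\in Q(X)$ with $\int_X|\varphi|=1$.

**(C) The Reich–Strebel inequality** ([RS]; see [GL, Chapter 4]). If $\mu\in M(X)$, $\kappa=k(\Phi(\mu))$ and $0\neq\psi\in Q(X)$, then
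$$\frac{1-\kappa}{1+\kappa}\int_X|\psi|\le\int_X\frac{\bigl|1-\mu\psi/|\psi|\bigr|^2}{1-|\mu|^2}\,|\psi|.$$

Fact (C) is the length–area inequality behind Teichmüller's uniqueness theorem. It concerns a single quasiconformal map and does not involve the complex structure of $T(X)$. We use it only for surfaces of finite type.

## 3. Plurisubharmonicity for surfaces of finite type

Throughout this section $X$ has finite type.

**Lemma 1.** *Let $\mu\in M(X)$, with $|\mu|$ bounded away from zero and $\kappa=k(\Phi(\mu))>0$. For every $\psi\in Q(X)$,*
$$\int_X\log\frac{|\mu|}{\kappa}\,|\psi|\le\frac{4}{\kappa(1-\|\mu\|_\infty^2)}\int_X\bigl(|\mu\psi|-\operatorname{Re}\mu\psi\bigr).$$

*Proof.* The integrand on the right of (C) equals
$$\frac{1-|\mu|}{1+|\mu|}\,|\psi|+2\,\frac{|\mu\psi|-\operatorname{Re}\mu\psi}{1-|\mu|^2}.$$
The function $s\mapsto(1-e^s)/(1+e^s)$ is concave for $s<0$, so it lies below its tangent at $s=\log\kappa$. Thus
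$$\frac{1-|\mu|}{1+|\mu|}\le\frac{1-\kappa}{1+\kappa}-\frac{2\kappa}{(1+\kappa)^2}\log\frac{|\mu|}{\kappa}.$$
Insert this in (C) and use $(1+\kappa)^2\le4$. ∎

Now fix $\mu_0=\kappa|\varphi|/\varphi$, where $0<\kappa<1$, $\varphi\in Q(X)$ and $\int_X|\varphi|=1$. Let $m$ be the probability measure $|\varphi|$, and write $L^p=L^p(X,m)$. Put
$$H=\{u\in L^2:u\varphi\in Q(X)\},\qquad \overline H=\{\bar u:u\in H\}.$$
Note that $H$ contains the constants.

**Lemma 2.** *For every tangent vector $\xi$ to $T(X)$ at $\Phi(\mu_0)$ and every $\varepsilon>0$, there are $b\in L^\infty$ and $u\in H$ such that*
$$d\Phi_{\mu_0}(b\mu_0)=\xi,\qquad\|b-\bar u\|_2<\varepsilon.$$

A related representation of tangent vectors, for generic $\varphi$, is Miyachi's "$q$-realization" [M1], [M2]. The identity (1) below is the usual $L^2$ isometry of the Beurling transform.

*Proof.* Let $X_0$ be $X$ minus the zeros of $\varphi$. On $X_0$ use the natural coordinates $z$, in which $\varphi=dz^2$, $\mu_0=\kappa\,d\bar z/dz$, and $m$ is Lebesgue measure. The transition maps are $z\mapsto\pm z+\text{const}$.

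Let $V\,\partial/\partial z$ range over the smooth compactly supported vector fields on $X_0$. Then $V_z$ and $V_{\bar z}$ are globally defined bounded functions, and $V\,d\bar V$ is a globally defined $1$-form. Stokes' theorem gives $\int dV\wedge d\bar V=0$, that is,
$$\|V_z\|_2=\|V_{\bar z}\|_2.\tag{1}$$
Put $PV=V_{\bar z}-\kappa V_z$.

*Step 1: $(PV)\mu_0$ lies in the kernel of $d\Phi_{\mu_0}$.* Let $A$ be the real-linear map $A(z)=z+\kappa\bar z$. For small real $s$, the formula $h_s(z)=z+sA^{-1}(V(z))$ is compatible with the transition maps. It defines a diffeomorphism of $X$ that is homotopic to the identity and equals the identity off the support of $V$.

Locally $f^{\mu_0}$ is a conformal function of $A(z)$. Hence $f^{\mu_0}\circ h_s$ has the same Beltrami coefficient as $A\circ h_s=z+\kappa\bar z+sV$, namely
$$\frac{\kappa+sV_{\bar z}}{1+sV_z}=\kappa+s\,PV+O(s^2).$$
Since $\Phi$ is constant along this curve, the claim follows.

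*Step 2: the functions $PV+\bar u$, with $u\in H$, are dense in $L^2$.* Let $N$ be the closure in $L^2$ of the space of functions $V_{\bar z}$. Suppose $u\in L^2$ and $\bar u\perp N$. By Weyl's lemma, $u$ is holomorphic on $X_0$. The differential $u\varphi$ is integrable, because $u\in L^1$. In a holomorphic chart around a zero of $\varphi$ it is square integrable, because $|u\varphi|^2\le\text{const}\cdot|u|^2|\varphi|$ there. So it extends holomorphically across the zeros. This shows that $N^\perp\subset\overline H$.

Now let $\eta\in L^2$ be orthogonal to $\overline H$ and to every $PV$. The first condition gives $\eta\in N$. The second, together with (1), gives
$$|\langle V_{\bar z},\eta\rangle|=\kappa|\langle V_z,\eta\rangle|\le\kappa\|V_{\bar z}\|_2\|\eta\|_2.$$
Letting $V_{\bar z}\to\eta$, we get $\|\eta\|_2^2\le\kappa\|\eta\|_2^2$. Hence $\eta=0$, which proves density.

Finally, by (A) there is $b_0\in L^\infty$ with $d\Phi_{\mu_0}(b_0\mu_0)=\xi$. Choose $V$ and $u$ with $\|b_0-PV-\bar u\|_2<\varepsilon$, and put $b=b_0-PV$. ∎

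**Proposition 3.** *If $X$ has finite type, then $\log k$ is plurisubharmonic on $T(X)$.*

*Proof.* Let $x(t)$ be a holomorphic disc in $T(X)$ with $\kappa=k(x(0))>0$. Put $C=5/(1-\kappa^2)$ and fix $\varepsilon>0$. We shall find a holomorphic function $c(t)$, with $c(0)=0$, such that
$$\log k(x(t))\ge\log\kappa+\operatorname{Re}c(t)-C\varepsilon^2|t|^2\quad\text{for all small }t.\tag{2}$$

This suffices. Indeed, $\varepsilon$ is arbitrary, and (2) can be applied with any centre $t_0$ at which $k(x(t_0))>0$. Also $|t|^2-|t-t_0|^2$ is harmonic. So for each $\delta>0$ the function $\log k(x(t))+\delta|t|^2$ satisfies the sub-mean value inequality on all small circles about $t_0$. Where $k(x(t_0))=0$, that inequality is trivial. The function is upper semicontinuous, hence subharmonic, and we let $\delta\downarrow0$.

*Choice of a lift.* By (B), $x(0)=\Phi(\mu_0)$ with $\mu_0=\kappa|\varphi|/\varphi$. Take $b$ and $u$ from Lemma 2 for $\xi=x'(0)$. Since $\Phi$ is locally a projection, $x(t)$ has a holomorphic lift
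$$\mu_t=\mu_0+tb\mu_0+O(t^2)$$
near $t=0$. The function $\mu_t/\mu_0$ is uniformly close to $1$. Taking its logarithm and separating off the mean, we can write
$$\mu_t=\mu_0\,e^{c(t)+\beta_t},\qquad\int\beta_t\,dm=0.$$
Here $c(t)\in\mathbb C$ and $\beta_t\in L^\infty$ are holomorphic in $t$ and vanish at $t=0$.

Subtract from $b$ and $u$ their means, keeping the same names. This does not increase $\|b-\bar u\|_2$, so
$$\beta_t=tb+O(t^2)\ \text{ in }L^\infty,\qquad u\in H,\qquad\int u\,dm=0,\qquad\|b-\bar u\|_2<\varepsilon.$$
The constants in the $O$-terms may depend on $\varepsilon$, but $C$ does not.

*Choice of a test differential.* Put
$$\psi_t=e^{-i\operatorname{Im}c(t)}(1+\bar tu)\varphi\in Q(X),\qquad\zeta_t=e^{\beta_t}(1+\bar tu),$$
$$E(t)=\log\kappa+\operatorname{Re}c(t)-\log k(x(t)).$$
Then
$$\mu_t\psi_t=\kappa e^{\operatorname{Re}c(t)}\zeta_t\,|\varphi|,\qquad\log\frac{|\mu_t|}{k(x(t))}=E(t)+\operatorname{Re}\beta_t.$$
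Apply Lemma 1 to $\mu_t$ and $\psi_t$. Its constant, multiplied by $\kappa e^{\operatorname{Re}c(t)}$, tends to $4/(1-\kappa^2)<C$ as $t\to0$. So for small $t$,
$$E(t)\int|1+\bar tu|\,dm\le C\int(|\zeta_t|-\operatorname{Re}\zeta_t)\,dm-\int(\operatorname{Re}\beta_t)\,|1+\bar tu|\,dm.\tag{3}$$

*The two estimates.* For $\zeta\in\mathbb C$ and $p>0$ we have $|\zeta-p|^2=(|\zeta|-p)^2+2p(|\zeta|-\operatorname{Re}\zeta)$. Therefore
$$0\le|\zeta|-\operatorname{Re}\zeta\le\frac{|\zeta-p|^2}{2p}.\tag{4}$$

First take $\zeta=\zeta_t$ and $p=|e^{\beta_t}|^2$. Since $\zeta_t-p=e^{\beta_t}\,\overline{(1+t\bar u-e^{\beta_t})}$, we obtain
$$\int(|\zeta_t|-\operatorname{Re}\zeta_t)\,dm\le\tfrac12\|1+t\bar u-e^{\beta_t}\|_2^2\le\tfrac12\varepsilon^2|t|^2+O(|t|^3).\tag{5}$$

Next take $\zeta=1+\bar tu$ and $p=1$. This gives $|1+\bar tu|=1+\operatorname{Re}(t\bar u)+O(|t|^2)$ in $L^1$. Since $\beta_t$ has mean zero, and $rs\ge-\frac14(r-s)^2$ for real $r$ and $s$,
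$$\int(\operatorname{Re}\beta_t)\,|1+\bar tu|\,dm=\int\operatorname{Re}(tb)\operatorname{Re}(t\bar u)\,dm+O(|t|^3)\ge-\tfrac14\varepsilon^2|t|^2+O(|t|^3).\tag{6}$$

By (5) and (6), the right side of (3) is at most $(\frac C2+\frac14)\varepsilon^2|t|^2+O(|t|^3)$. For small $t$ this is at most $C\varepsilon^2|t|^2$. Moreover,
$$\int|1+\bar tu|\,dm\ge\Bigl|\int(1+\bar tu)\,dm\Bigr|=1.$$
Hence $E(t)\le C\varepsilon^2|t|^2$, which is (2). ∎

## 4. Arbitrary surfaces

**Proposition 4.** *For every $X=U/\Gamma$, the function $\log k$ is plurisubharmonic on $T(X)$.*

*Proof.* We may assume that $X$ is not of finite type, so that it has infinite hyperbolic area. Write $\Gamma$ as an increasing union of finitely generated subgroups $\Gamma_n$, with repetitions allowed. Each $\Gamma_n$ has infinite coarea, so it is of the second kind. Its region of discontinuity $\Omega_n\subset\widehat{\mathbb C}$ is therefore connected, and $\Omega_n/\Gamma_n$, the double of $U/\Gamma_n$, has finite type.

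Choose a dense sequence of distinct points $a_1,a_2,\dots$ in $U^*$. For $n\ge4$ put
$$D_n=\Omega_n\setminus\Gamma_n\{a_1,\dots,a_n\},\qquad X_n=D_n/\Gamma_n.$$
Then $X_n$ is a hyperbolic surface of finite type.

Lifting $\mu\in M(X)$ to $U$ and extending it by zero gives an element of $M(X_n)$ that depends complex-linearly on $\mu$. Let $k_n(\mu)$ be the value of $k$ at its class in $T(X_n)$. By Proposition 3, $\log k_n$ is plurisubharmonic on $M(X)$. We claim that
$$k(\Phi(\mu))=\sup_nk_n(\mu).\tag{7}$$
Granting this, $\log k\circ\Phi$ is an upper semicontinuous supremum of plurisubharmonic functions, so it is plurisubharmonic. Since $\Phi$ has local holomorphic sections, the proposition follows.

*Proof of "$\ge$" in (7).* Suppose $\Phi(\nu)=\Phi(\mu)$. The map $h=(w^\mu)^{-1}\circ w^\nu$ is the identity outside $U$. It commutes with each $\gamma\in\Gamma$, because the Möbius maps $w^\mu\gamma(w^\mu)^{-1}$ and $w^\nu\gamma(w^\nu)^{-1}$ agree on $w^\mu(U^*)$.

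Move each $z\in U$ to $h(z)$ at constant speed along the hyperbolic geodesic, and keep all other points fixed. This homotopy is continuous at $\partial U$, since half-discs centred on $\partial U$ are hyperbolically convex. It commutes with $\Gamma$ and preserves $D_n$, so it descends to $X_n$. Thus $\mu$ and $\nu$ are equivalent on $X_n$, and $k_n(\mu)\le\|\nu\|_\infty$. Take the infimum over $\nu$.

*Proof of "$\le$" in (7).* Put $s=\sup_nk_n(\mu)\le\|\mu\|_\infty<1$. Regard $\mu$ as a Beltrami differential on $X_n$. By (B), there is a quasiconformal homeomorphism $h_n$ of $X_n$, homotopic to the identity, such that the coefficient of $f^\mu\circ h_n$ has norm $k_n(\mu)$. Lifting the homotopy gives a quasiconformal homeomorphism $\tilde h_n$ of $D_n$ that commutes with $\Gamma_n$.

We extend $\tilde h_n$ to the sphere. Since $X_n$ has finite type, the corresponding lift of $h_n$ to the universal covering disc is the identity on the boundary circle. By compactness of quasiconformal maps, such a map moves points a bounded hyperbolic distance. Hence so does $\tilde h_n$, in the hyperbolic metric of $D_n$. Hyperbolic balls of fixed radius in $D_n$ have spherical diameter tending to zero as their centres approach $\partial D_n$. So $\tilde h_n$, extended by the identity, is a homeomorphism of $\widehat{\mathbb C}$. The complement of $D_n$ lies in the union of the circle $\partial U$ and a discrete subset of $U^*$. Circles and isolated points are removable, so the extension is quasiconformal.

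The map $W_n=w^\mu\circ\tilde h_n$ therefore has a Beltrami coefficient of norm at most $s$, and it satisfies
$$W_n(a_j)=w^\mu(a_j)\quad(j\le n),\qquad W_n\gamma W_n^{-1}=w^\mu\gamma(w^\mu)^{-1}\quad(\gamma\in\Gamma_n).$$
The values at $a_1,a_2,a_3$ do not depend on $n$. So a subsequence converges uniformly to a quasiconformal map $W$ whose coefficient $\nu$ has $\|\nu\|_\infty\le s$.

By density of the $a_j$, we have $W=w^\mu$ on the closure of $U^*$. Also $W\gamma W^{-1}$ is Möbius for every $\gamma\in\Gamma$. Hence $\nu\in M(X)$, $W=w^\nu$ and $\Phi(\nu)=\Phi(\mu)$. This gives $k(\Phi(\mu))\le s$. ∎

## 5. Proof of the theorem

Let $\mathbb D$ be the unit disc. If $v$ is a competitor at $y$ and $f:\mathbb D\to T(X)$ is holomorphic with $f(0)=y$, then
$$v(f(t))\le\log|t|.\tag{8}$$
Indeed, $v(f(t))-\log|t|$ is subharmonic on $\mathbb D\setminus\{0\}$ and bounded above near $0$, so it extends subharmonically to $\mathbb D$. Its upper limit at $\partial\mathbb D$ is at most $0$, and the maximum principle gives (8).

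By (A), it is enough to prove the formula for $y=0$.

*Upper bound.* Let $x=\Phi(\mu)$ with $\mu\ne0$. Apply (8) to the disc $f_\mu(t)=\Phi(t\mu/\|\mu\|_\infty)$ at $t=\|\mu\|_\infty$. Every competitor at $0$ then satisfies $v(x)\le\log\|\mu\|_\infty$. Hence $g(x,0)\le\log k(x)$ for $x\ne0$. At $x=0$ both sides are $-\infty$.

*Lower bound.* The function $\log k$ is negative, and it is plurisubharmonic by Proposition 4. Let $\sigma$ be a local holomorphic section of $\Phi$ with $\sigma(0)=0$. Near $0$ we have
$$k(x)\le\|\sigma(x)\|_\infty\le\text{const}\cdot\|x\|.$$
So $\log k$ is itself a competitor at $0$. Therefore
$$g(x,0)=\log k(x)=\log\tanh d(x,0).$$

*The Kobayashi distance.* Give $\mathbb D$ the Poincaré distance, normalized by $\rho(0,t)=\operatorname{artanh}|t|$. The Kobayashi distance $d_K$ is the largest pseudodistance for which all holomorphic discs are non-expanding. The discs $f_\mu$, together with change of base point, give $d_K\le d$.

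Conversely, apply (8) to the competitor $\log\tanh d(\cdot,f(0))$. This gives $d(f(t),f(0))\le\rho(t,0)$ for every holomorphic disc $f$. Precomposing with automorphisms of $\mathbb D$ shows that every holomorphic disc is non-expanding for $d$. Hence $d\le d_K$. ∎
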